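\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Loewner equation with a mixed driver]{Loewner equation with a mixed driver:
the exact range of volatility for existence of the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chordal Loewner equation driven by the sum of a continuous martingale with
volatility in $[\kappa_1,\kappa_2]$ and a possibly dependent adapted process that is H\"older
continuous of order greater than $1/2$. We prove that all such chains are almost surely generated
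by curves if and only if $\kappa_1>4$ or $\kappa_2<8$. If the volatility is c\`adl\`ag, no
restriction on its values is needed.
\end{abstract}
\maketitle

\section*{Introduction}

The chordal Loewner equation
\begin{equation}\label{loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
turns a continuous real function $U$ into a decreasing family of simply connected subdomains $H_t$
of the upper half-plane $\HH$. This chain is \emph{generated by a curve} if there is a continuous
path $\gamma$ in $\overline\HH$ such that $H_t$ is the unbounded component of
$\HH\setminus\gamma[0,t]$ for every $t$. Such a curve need not exist, even when $U$ is H\"older
continuous of order $1/2$ \cite{MR}.

For random drivers, two kinds of argument have been used to construct the curve.

The first is a power bound for the derivative of $g_t^{-1}$. With it Rohde and Schramm \cite{RS}
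treated $U=\sqrt\kappa\,W$, where $W$ is a Wiener process and $\kappa\ne8$. This argument tolerates
changes of the driver. It cannot work at $\kappa=8$, where the curve has only a logarithmic modulus
of continuity \cite{KMS}.

The second is to relate the chain to another random object. The case $\kappa=8$ was settled by
Lawler, Schramm and Werner \cite{LSW} through the uniform spanning tree, and again by Ambrosio and
Miller \cite{AM} through the Gaussian free field. These proofs depend on the exact law of the
driver. The lack of an elementary approach at $\kappa=8$ is discussed in \cite{Yuan}.

Our subject is the equation \eqref{loewner} with a mixed driver
\begin{equation}\label{driver}
U_t=M_t+A_t,\qquad \langle M\rangle_t=\int_0^t\kappa_r\,dr.
\end{equation}
Here $M$ is a continuous local martingale, whose adapted \emph{volatility} $\kappa_t$ takes values
in an interval $[\kappa_1,\kappa_2]$. The process $A$ is adapted and more regular than $M$; it may
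be, for example, a fractional Brownian motion with Hurst index greater than $1/2$, depending on $M$
in any way. The problem is to find the intervals for which the chain is always generated by a curve.

Non-constant volatility was first studied by Friz and Shekhar \cite{FS}, who needed $\kappa_2<2$.
The best result known to us is that of Margarint, Shekhar and Yuan \cite{MSY}. It covers
semimartingales with an energy condition on the drift when either $\kappa_2<8$ or $\kappa_1>8$. The
value $8$ is also excluded in the work of Peltola and Schreuder \cite{PS} on L\'evy drivers. Thus
the case of a volatility that approaches or crosses $8$ was left open.

We solve the problem for all intervals. The curve always exists if $\kappa_1>4$ or $\kappa_2<8$.
Every other interval contains both $4$ and $8$, and we construct a martingale with volatility in
$\{4,8\}$ whose chain is almost surely not generated by a curve. So the value $8$ alone is no
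obstruction. It follows that the curve exists whenever the volatility is c\`adl\`ag. For constant
$\kappa=8$ the conclusion is the theorem of \cite{LSW}, which we obtain from It\^o's formula and
Koebe's theorems.

The treatment of the two dependent noises follows Mishura and Shevchenko \cite{MS}. To solve a
mixed stochastic differential equation, they bound the Young integral path by path in terms of the
H\"older constants of both noises, and use martingale estimates only for the It\^o integral.
Independence is then never needed. We do the same for the singular coefficient in \eqref{loewner},
where the pathwise bound must be uniform up to the singularity. The use of the forward flow started
from a grid of points is taken from \cite{MSY,Yuan}. Two further ingredients carry the argument
across $8$. One is a functional of two trajectories whose drift has a favorable sign when
$\kappa_t>4$. The other is a deterministic criterion for the curve in terms of the images of
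semicircles centered at the driver. Our counterexample is a random relative of the spirals in
\cite{MR,LMR}.

Section 1 fixes the notation and the hypotheses. Section 2 contains the stochastic estimates for the
flow. Section 3 shows that they imply a Cauchy property of the approximate traces. The main result
is stated and proved in Section 4.

\section{Definitions and assumptions}

\subsection{The Loewner flow and the trace}
Let $U$ be continuous with $U_0=0$. For $z\in\HH$ let $T_z$ be the lifetime of the solution of
\eqref{loewner}, and let $H_t=\{z\in\HH:T_z>t\}$. For $t<T_z$ write
\[
Z_t(z)=g_t(z)-U_t=X_t+iY_t=\abs{Z_t}e^{i\theta_t},\qquad \theta_t\in(0,\pi).
\]
The map $Z_t\colon H_t\to\HH$ is conformal; we denote its inverse by $f_t$. Put
\begin{gather*}
R_t(w)=\abs{f_t'(w)}\Im w,\qquad \Upsilon_t(z)=R_t(Z_t(z)),\\
s_t=\int_0^t\frac{dr}{\abs{Z_r}^2},\qquad \tau_t=\int_0^t\frac{\sin^2\theta_r}{\abs{Z_r}^2}\,dr .
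\end{gather*}
Equation \eqref{loewner} gives
\begin{equation}\label{clocks}
Y_t=Y_0e^{-2s_t},\qquad \Upsilon_t=Y_0e^{-4\tau_t}.
\end{equation}
In particular, $\Im f_t(w)\ge R_t(w)$.

We say that $U$ \emph{has a trace} on $[0,T]$ if $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$ exists and
is continuous on $[0,T]$. In this case, by \cite[Theorem 4.1]{RS}, the maps $f_t$, $t\le T$, extend
continuously to $\overline\HH$, and the chain is generated by $\gamma$ on $[0,T]$.

The driver cancels in the difference of two trajectories, which gives two useful identities. Let $d$
be the hyperbolic distance in $\HH$, with length element $\abs{dw}/\Im w$, so that
\[
\cosh\frac{d(w_1,w_2)}2=\frac{\abs{w_1-\overline{w_2}}}{2\sqrt{\Im w_1\,\Im w_2}}.
\]
For $Z^j=Z(z_j)$, $j=1,2$, differentiation yields
\begin{equation}\label{hyp}
\frac{d}{dt}\log\cosh\frac{d(Z^1_t,Z^2_t)}2=\abs{\frac1{Z^1_t}-\frac1{Z^2_t}}^2 .
\end{equation}
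If $\widetilde Z$ is any solution of $d\widetilde Z=2\,dt/\widetilde Z-dU$, in $\HH$ or on the real
line, then $w_t=(\widetilde Z_t-X_t)/Y_t$ satisfies
\begin{equation}\label{frame}
\frac{dw_t}{dt}=\frac{2\sin\theta_t}{\abs{Z_t}^2}\cdot\frac{1+w_t^2}{\cos\theta_t+w_t\sin\theta_t}.
\end{equation}

\subsection{Estimates for conformal maps}
We recall three standard facts; see \cite[Chapters 3 and 4]{Lawler}. Fix $T>0$. There is an absolute
constant $C$ such that for $0\le r\le t\le T$ and $z\in H_t$
\begin{equation}\label{incr}
\abs{Z_t(z)-Z_r(z)}\le m(t-r),\qquad
m(h):=C\Big(\sqrt h+\sup_{\substack{u,v\le T\\ \abs{u-v}\le h}}\abs{U_u-U_v}\Big).
\end{equation}
Hence $\abs{f_t(w)}\le L:=1+m(T)$ for $\abs w\le1$ and $t\le T$. Also, if $T_z<\infty$, then
$Z_t\to0$ and $s_t\to\infty$ as $t\uparrow T_z$.

Koebe's one-quarter and distortion theorems give an absolute constant $c_0>0$ with the following
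property. If $R_t(w)\ge\delta$ and $\abs{z-f_t(w)}<\delta/8$, then
\begin{equation}\label{koebe}
z\in H_t,\qquad \abs{Z_t(z)-w}\le\tfrac12\Im w,\qquad \Upsilon_t(z)\ge c_0\delta .
\end{equation}

Finally, let $D$ be a simply connected domain, $z\in D$ and $x\notin D$. Beurling's estimate states
that a planar Brownian motion started at $z$ comes within distance $\eps$ of $x$ before leaving $D$
with probability at most $C(\eps/\abs{z-x})^{1/2}$.

\subsection{Assumptions}
We work on a filtered probability space satisfying the usual conditions. The driver is $U=M+A$ with
$M_0=A_0=0$, subject to the following hypotheses.
\begin{itemize}
\item[(A)] \emph{Martingale part}: $M$ is a continuous local martingale and
$\langle M\rangle_t=\int_0^t\kappa_r\,dr$.
\item[(B)] \emph{Regular part}: $A$ is adapted. On each bounded interval, almost every path of $A$
is the sum of a function that is H\"older continuous of some order $\beta>1/2$ and an absolutely
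continuous function with square integrable derivative.
\item[(C)] \emph{Bounded volatility}: the process $\kappa$ takes values in $[\kappa_1,\kappa_2]$,
where $0\le\kappa_1\le\kappa_2<\infty$ are constants.
\end{itemize}
The symbols $\kappa_1,\kappa_2$ always denote these two constants, and we may take $\kappa_2>0$.

Under these hypotheses $U$ is locally H\"older continuous of every order $\alpha<1/2$. An integral
against $dU$ means the sum of an It\^o integral against $dM$ and a pathwise (Young or Stieltjes)
integral against $dA$. It\^o's formula holds for smooth functions of $(Z^1_t,Z^2_t)$ before the
lifetimes, with $d\langle U\rangle_t=\kappa_t\,dt$. Indeed, $A$ has zero quadratic variation, so
only $M$ contributes to the second order terms of Taylor's formula, and the first order Riemann sums
converge to the integrals just described (cf.\ \cite{Follmer}). In particular,
\begin{gather}
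d\log Z_t=\Big(2-\frac{\kappa_t}2\Big)\frac{dt}{Z_t^2}-\frac{dU_t}{Z_t},\label{logZ}\\
d\theta_t=(\kappa_t-4)\sin\theta_t\cos\theta_t\,ds_t+\frac{\sin\theta_t}{\abs{Z_t}}\,dU_t .\label{theta}
\end{gather}

\section{Auxiliary properties of the Loewner flow}

In this section (A)--(C) hold and $T>0$ is fixed. We follow two points $z_1,z_2\in\HH$, and all
times are at most $T$ and less than $T_{z_1}\wedge T_{z_2}$. Put $p=1/Z^1$, $q=1/Z^2$ and
$\xi=\log\abs{Z^1/Z^2}$. We use three triples of processes $(V,\sigma,\varphi)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{case}&\text{used when}&V&\sigma&\varphi\\ \hline
\mathrm{I}&\kappa_2<8&-\log\sin\theta&\abs Z^{-2}&\Re(1/Z)\\
\mathrm{II}&\kappa_1>4&\sin\theta&\abs Z^{-2}\sin\theta&-\abs Z^{-1}\sin\theta\cos\theta\\
\mathrm{III}&\kappa_1>4&\log\cosh\xi&\abs{p-q}^2&\tanh\xi\cdot\Re(p-q)
\end{array}
\]
In cases I and II it is understood that $z_1=z_2=z$. In every case $V\ge0$ and
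$\varphi^2\le\sigma$. Write $\Sigma_t=\int_0^t\sigma_r\,dr$ and $\iota=(\Im p)^2+(\Im q)^2$. Note
that $\int_0^t\iota_r\,dr=\tau^1_t+\tau^2_t$, where $\tau^j$ is the clock $\tau$ of the point $z_j$.

\begin{lem}\label{lem-ito}
In each of the three cases
\[
dV_t=b_t\,dt-\varphi_t\,dU_t,\qquad b\ge c\,\sigma-C\iota,
\]
where $c,C>0$ depend only on $\kappa_1,\kappa_2$. In case II, moreover, $\abs b\le C\sigma$.
\end{lem}

\begin{proof}
In case I we have $V=\log\abs Z-\log Y$. By \eqref{clocks} and \eqref{logZ},
\[
b=\abs Z^{-2}\big((2-\kappa/2)\cos2\theta+2\big)=(4-\kappa/2)\sigma+(\kappa-4)\abs Z^{-2}\sin^2\theta .
\]
In case II, by \eqref{theta},
\[
b=\abs Z^{-2}\Big((\kappa-4)\sin\theta\cos^2\theta-\frac\kappa2\sin^3\theta\Big)
=(\kappa-4)\sigma-\Big(\frac{3\kappa}2-4\Big)\abs Z^{-2}\sin^3\theta .
\]
These formulas give the claims, because $\abs Z^{-2}\sin^2\theta=\iota/2$.

In case III, \eqref{logZ} gives $d\xi=(\kappa/2-2)\Re(q^2-p^2)\,dt-\Re(p-q)\,dU$. Therefore
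\[
b=\Big(\frac\kappa2-2\Big)\tanh\xi\cdot\Re(q^2-p^2)+\frac\kappa2(1-\tanh^2\xi)\big(\Re(p-q)\big)^2 .
\]
The number $\Re(q^2-p^2)$ differs by at most $2\iota$ from
$\abs q^2-\abs p^2=(\abs p^2+\abs q^2)\tanh\xi$. Also $\abs p^2+\abs q^2\ge\sigma/2$ and
$(\Re(p-q))^2\ge\sigma-2\iota$. Since $\kappa>4$, we obtain
\[
b\ge\Big(\frac\kappa4-1\Big)\sigma\tanh^2\xi+\frac\kappa2\,\sigma(1-\tanh^2\xi)-2\kappa\iota
\ge\Big(\frac\kappa4-1\Big)\sigma-2\kappa\iota .\qedhere
\]
\end{proof}

Next comes the pathwise estimate. Its essential feature is that $\mu$ does not depend on the
starting points or on how close the trajectories come to zero.

\begin{lem}\label{lem-young}
Almost surely there is a nondecreasing function $\mu$ with $\mu(0+)=0$ such that, in each of the
three cases, for all $z_1,z_2\in\HH$ and all times $u<v$,
\[
\abs{\int_u^v\varphi_r\,dA_r}\le\mu(v-u)\,(1+\Sigma_v-\Sigma_u).
\]
\end{lem}

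\begin{proof}
Fix a path and write $A=A^1+A^2$ on $[0,T]$, with $A^1$ H\"older continuous of order
$\beta\in(1/2,1)$ and $\dot A^2\in L^2$. Since $\varphi^2\le\sigma$, the Cauchy--Schwarz inequality
bounds the integral against $A^2$ by $\|\dot A^2\|_{L^2[u,v]}(\Sigma_v-\Sigma_u)^{1/2}$. This has
the required form, so it remains to treat $A^1$.

Choose $\alpha\in(1-\beta,1/2)$ and put $\eta=\alpha+\beta-1>0$. Let $N$ bound the $\alpha$-H\"older
seminorm of $U$ and the $\beta$-H\"older seminorm of $A^1$ on $[0,T]$. In this proof $C$ depends
only on $N,T,\alpha,\beta$. In case III we may assume that $z_1\ne z_2$.

Put $\varrho_t=\abs{Z^1_t}\wedge\abs{Z^2_t}$. Call an interval $I=[a,a+h]$ \emph{short} if
\[
h\le\varrho_a^2\qquad\text{and}\qquad \abs{Z^j_t-Z^j_a}\le\varrho_a/2\quad(t\in I,\ j=1,2).
\]
On such an interval $\varrho_a/2\le\varrho_t\le3\varrho_a/2$. For $r,t\in I$ let
\[
e(r,t)=\big(\abs{U_t-U_r}+\abs{t-r}^{1/2}\big)/\varrho_a .
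\]
The equation $dZ^j=2\,dt/Z^j-dU$ shows that
\begin{equation}\label{short}
e(r,t)\le6,\qquad \abs{Z^j_t-Z^j_r}\le4\varrho_a\,e(r,t).
\end{equation}
Consider the functions
\[
Z^j,\quad \abs{Z^j},\quad Y^j,\quad S=\abs{Z^1}^2+\abs{Z^2}^2,\quad Z^1-Z^2\ \text{(in case III only)}
\]
and their complex conjugates. Each has a continuous logarithm whose increment between $r$ and $t$ is
at most $Ce(r,t)$ in modulus. For $Z^j$, $\abs{Z^j}$ and $S$ this follows from \eqref{short}. For
$Y^j$ and $Z^1-Z^2$ it holds because their logarithmic derivatives are $-2\abs{Z^j}^{-2}$ and
$-2pq$. Consequently, any fixed product $P$ of integer powers of these functions satisfies
\[
\max_I\abs P\le C\min_I\abs P,\qquad \abs{P_t-P_r}\le Ce(r,t)\min_I\abs P .
\]

In all three cases $\sigma$ is such a product, and $\sigma\le4\varrho^{-2}$. Moreover, $\varphi$ is
a fixed linear combination of such products, each of modulus at most $\varrho\sigma$. This is clear
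in case I. In case II write $\varphi=-\Re(ZY\abs Z^{-3})$. In case III write
\[
p-q=-\frac{Z^1-Z^2}{Z^1Z^2},\qquad \tanh\xi=\sum_{j=1}^2\Re\frac{(Z^1-Z^2)\overline{Z^j}}{S},
\]
and note that both fractions in the sum have modulus at most $\varrho\abs{p-q}$.

Thus, with $\sigma_I=\min_I\sigma$, we have on a short interval
\[
\abs{\varphi_t}\le C\varrho_a\sigma_I,\qquad \abs{\varphi_t-\varphi_r}\le C\sigma_I\abs{t-r}^\alpha .
\]
Young's inequality \cite{Young} bounds $\abs{\int_I(\varphi_r-\varphi_a)\,dA^1_r}$ by
$Ch^{\alpha+\beta}$ times the product of the two H\"older seminorms. Hence
\begin{equation}\label{young}
\abs{\int_I\varphi\,dA^1}\le C\sigma_I\big(\varrho_ah^\beta+h^{\alpha+\beta}\big).
\end{equation}

Divide $[u,v]$ into consecutive short intervals, each as long as possible. There are finitely many,
since $\varrho$ is bounded below on $[u,v]$. On each of them except the last, either $h=\varrho_a^2$
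or one of the $Z^j$ moves by $\varrho_a/2$. By \eqref{short}, in both cases
$\varrho_a\le Ch^\alpha$. So the right-hand side of \eqref{young} is at most
$Ch^\eta\int_I\sigma_r\,dr$. On the last interval we use $\sigma_I\le4\varrho_a^{-2}$ and
$\varrho_a\ge h^{1/2}$, which bound it by $C(h^{\beta-1/2}+h^\eta)\le Ch^\eta$. Summation gives the
bound $C(v-u)^\eta(1+\Sigma_v-\Sigma_u)$.
\end{proof}

We now add a martingale estimate on the grids
\[
\cG_n=\{z\in\HH\cap2^{-n}(\mathbb Z+i\mathbb Z):\abs z\le n\},\qquad \cG=\bigcup_n\cG_n .
\]

\begin{lem}\label{lem-grid}
In each of the three cases, almost surely there are $C$ and $n_0$ such that for all $n\ge n_0$, all
$z_1,z_2\in\cG_n$ and all times $t$,
\[
\Sigma_t\le C\big(V_t+\tau^1_t+\tau^2_t+n\big).
\]
\end{lem}

\begin{proof}
Let $\eps=c/4$, with $c$ from Lemma~\ref{lem-ito}. For fixed $z_1,z_2$, the process
$\int_0^t\varphi\,dM$ is a local martingale on $[0,T_{z_1}\wedge T_{z_2})$ with quadratic variation
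at most $\kappa_2\Sigma_t$. The maximal inequality for its exponential supermartingale gives
\[
P\Big(\int_0^t\varphi\,dM\ge\eps\Sigma_t+\frac{2\kappa_2n}{\eps}\ \text{ for some }t\Big)\le e^{-4n}.
\]
There are $O(n^416^n)$ pairs of points in $\cG_n$, and $16<e^4$. By the Borel--Cantelli lemma, none
of these events occurs for large $n$.

Choose $h>0$ with $\mu(h)\le\eps$ and cut $[0,t]$ into pieces of length at most $h$.
Lemma~\ref{lem-young} gives $\int_0^t\varphi\,dA\le\eps\Sigma_t+\eps(1+T/h)$. Since $V_0\ge0$,
Lemma~\ref{lem-ito} now yields
\[
V_t\ge c\Sigma_t-C(\tau^1_t+\tau^2_t)-2\eps\Sigma_t-Cn ,
\]
which is the claim.
\end{proof}

Call a point $\zeta\in\HH$ \emph{enclosed} if $T_\zeta\le T$ and
$\inf_{t<T_\zeta}\Upsilon_t(\zeta)>0$. For $\kappa_1>4$ we will need only the following two
properties of the chain.
\begin{itemize}
\item[(P1)] There is $C_1>0$ such that $d(w_1,w_2)\le C_1\log(1/\delta)$ whenever $t\le T$,
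$0<\delta\le1/2$, and $w_1,w_2\in\HH$ satisfy $\abs{w_1}=\abs{w_2}\le1$ and
$R_t(w_1),R_t(w_2)\ge\delta$.
\item[(P2)] For every enclosed $\zeta\in\cG$ we have $\int_0^{T_\zeta}\sin\theta_t\,ds_t<\infty$,
and $\sin\theta_t\to0$ as $t\uparrow T_\zeta$.
\end{itemize}

\begin{lem}\label{lem-main}
If $\kappa_2<8$, then almost surely there are $\lambda,y_0>0$ such that $R_t(iy)\le y^\lambda$ for
all $t\le T$ and $y\le y_0$. If $\kappa_1>4$, then almost surely {\rm(P1)} and {\rm(P2)} hold.
\end{lem}

\begin{proof}
Here $C$ may depend on $\omega$, but not on $t$, $w$ or $\delta$. Suppose that $\abs w\le1$ and
$R_t(w)\ge\delta$, where $\delta\le1/2$. Let $n$ be the least integer with $n\ge n_0\vee(L+1)$ and
$2^{-n}<\delta/8$. Since $\abs{f_t(w)}\le L$ and $\Im f_t(w)\ge\delta$, there is $z\in\cG_n$ within
distance $2^{-n}$ of $f_t(w)$. By \eqref{koebe} and \eqref{clocks},
\begin{equation}\label{near}
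\begin{gathered}
\abs{Z_t(z)-w}\le\tfrac12\Im w,\qquad \delta/2\le\Im z\le\abs z\le L+1,\\
\tau_t(z)+n\le C\log(1/\delta).
\end{gathered}
\end{equation}

Let $\kappa_2<8$ and $w=iy$. Then $\sin\theta_t(z)\ge1/2$, so case I of Lemma~\ref{lem-grid} gives
$s_t\le C\log(1/\delta)$. On the other hand, $2s_t=\log(Y_0/Y_t)\ge\log(\delta/(3y))$. Hence
$R_t(iy)\ge\delta$ implies $\log(1/y)\le C\log(1/\delta)$. For small $y$ this excludes
$\delta=y^{1/(2C)}$, and the first statement follows.

Let $\kappa_1>4$, and let $w_1,w_2$ be as in (P1). Take $z_1,z_2$ as in \eqref{near}. Then
$\abs{\xi_t}\le\log3$, so case III of Lemma~\ref{lem-grid} gives $\Sigma_t\le C\log(1/\delta)$. By
\eqref{hyp},
\[
\log\cosh\frac{d(Z^1_t,Z^2_t)}2=\log\cosh\frac{d(z_1,z_2)}2+\Sigma_t\le C\log(1/\delta).
\]
The distances $d(w_j,Z^j_t)$ are bounded by an absolute constant, so (P1) holds.

Finally, let $\zeta\in\cG$ be enclosed. Then $\tau_t(\zeta)$ is bounded, and case II of
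Lemma~\ref{lem-grid} shows that $\Sigma_t=\int_0^t\sin\theta\,ds$ is bounded on $[0,T_\zeta)$. In
the formula
\[
\sin\theta_t=\sin\theta_0+\int_0^tb_r\,dr-\int_0^t\varphi\,dM-\int_0^t\varphi\,dA
\]
all three integrals converge as $t\uparrow T_\zeta$. The first does because $\abs b\le C\sigma$, the
second (almost surely) because its quadratic variation is bounded, and the third by
Lemma~\ref{lem-young}. So $\sin\theta_t$ has a limit. This limit is zero, because $s_t\to\infty$
while $\Sigma_t$ stays bounded. Since $\cG$ is countable, (P2) holds almost surely.
\end{proof}

\section{A Cauchy property of the approximate traces}

The paths $t\mapsto f_t(iy)$, $y>0$, are continuous, and the trace is their limit as $y\downarrow0$.
Properties (P1) and (P2) give no rate of decay for $R_t(iy)$, so we cannot integrate $\abs{f_t'}$
along the imaginary axis. Instead, we run the flow backwards until two trajectories lie on a common
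semicircle. The result is deterministic.

\begin{thm}\label{thm-cauchy}
Let $U$ be a continuous function whose chain satisfies {\rm(P1)} and {\rm(P2)}. Then
\[
\lim_{y\downarrow0}\ \sup_{0<y'<y}\ \sup_{t\le T}\abs{f_t(iy)-f_t(iy')}=0 .
\]
\end{thm}

\begin{proof}
For $0<\rho\le1$ the semicircle $\Gamma_\rho=\{w\in\HH:\abs w=\rho\}$ is a hyperbolic geodesic. By
(P1), for $x\le1/2$ the part of $\Gamma_\rho$ where $R_t\ge x$ has hyperbolic length at most
$C_1\log(1/x)$. The Euclidean length of the image of an arc under $f_t$ is the integral of $R_t$
with respect to hyperbolic length. Therefore, if $R_t\le\delta\le1/2$ on an arc
$\Gamma\subset\Gamma_\rho$, then
\begin{equation}\label{length}
\operatorname{length}f_t(\Gamma)\le\psi(\delta):=C_1\int_0^\delta\log(1/x)\,dx .
\end{equation}
Note that $\psi(0+)=0$. For $t<T_z$ define
\[
c_t(z)=f_t\big(i\abs{Z_t(z)}\big),
\]
which is continuous in $t$.

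\emph{Step 1. If $\zeta\in\cG$ is enclosed, then, as $t\uparrow T_\zeta$, we have
$R_t(i\abs{Z_t(\zeta)})\to0$, and $c_t(\zeta)$ converges to a point $c(\zeta)$.}

Write $Z_t=Z_t(\zeta)$ and consider only $t$ so close to $T_\zeta$ that $\abs{Z_t}\le1$. By (P2),
$\theta_t$ tends to $0$ or to $\pi$; by symmetry assume that $\theta_t\to0$. Choose
$\delta_0\in(0,1/2]$ with $R_t(Z_t)\ge\delta_0$ for all $t<T_\zeta$, and let
$\ell>C_1\log(1/\delta_0)$. By (P1),
\begin{equation}\label{decay}
R_t(w)\le e^{-\ell/C_1}\qquad\text{if }\abs w=\abs{Z_t}\text{ and }d(w,Z_t)\ge\ell .
\end{equation}
Since $d(i\abs{Z_t},Z_t)\to\infty$, the first claim follows.

Let $a_t$ be the point at hyperbolic distance $\ell$ from $Z_t$ on the arc from $Z_t$ to
$i\abs{Z_t}$. By \eqref{length} and \eqref{decay},
\[
\abs{c_t(\zeta)-f_t(a_t)}\le\psi(e^{-\ell/C_1}).
\]
As $\ell$ is arbitrarily large, it suffices to show that $f_t(a_t)$ converges.

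Put $F_t(w)=f_t(X_t+Y_tw)=g_t^{-1}(\Re g_t(\zeta)+w\Im g_t(\zeta))$. This function is differentiable
in $t$ and constant along the solutions of \eqref{frame}, so
\[
\partial_tF_t(w)=-F_t'(w)\,\frac{2\sin\theta_t}{\abs{Z_t}^2}\cdot\frac{1+w^2}{\cos\theta_t+w\sin\theta_t}.
\]
We have $\abs{F_t'(i)}=\Upsilon_t(\zeta)\le\Im\zeta$. By the distortion theorem, $F_t'$ is bounded
on compact subsets of $\HH$, uniformly in $t$. Hence, on such a subset and for $t$ near $T_\zeta$,
we have $\abs{\partial_tF_t}\le C\abs{Z_t}^{-2}\sin\theta_t$. This bound is integrable by (P2), so
$F_t$ converges locally uniformly. Since $\theta_t\to0$, we have $(a_t-X_t)/Y_t\to ie^\ell$. Thus
$f_t(a_t)=F_t((a_t-X_t)/Y_t)$ converges.

\emph{Step 2. For every $\eps>0$ there is $\eta\in(0,1]$ with the following property. If
$u\le v\le T$, $z\in H_v$ and $\abs{Z_r(z)}\le\eta$ for all $r\in[u,v]$, then
$\abs{c_u(z)-c_v(z)}\le3\eps$.}

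Choose $\delta\le1/2$ with $\psi(\delta)<\eps$, and $n\ge L+1$ with $2^{-n}<\delta/8$. Suppose that
for some $r\le T$ and $z\in H_r$
\begin{equation}\label{far}
\rho:=\abs{Z_r(z)}\le\eta\qquad\text{and}\qquad\abs{c_r(z)-z}\ge\eps .
\end{equation}
Both $z$ and $c_r(z)$ lie on $f_r(\Gamma_\rho)$. By \eqref{length}, there is $w\in\Gamma_\rho$ with
$R_r(w)>\delta$. By \eqref{koebe}, there is $\zeta\in\cG_n\cap H_r$ with
\begin{equation}\label{zeta}
\Upsilon_r(\zeta)\ge c_0\delta,\qquad \rho/2\le\abs{Z_r(\zeta)}\le3\rho/2 .
\end{equation}

The set $\cG_n$ is finite, and each $\abs{Z_r(\zeta)}$ is bounded below on compact subsets of
$[0,T_\zeta)$. If $\zeta$ is not enclosed, the times $r\le T$ with $r<T_\zeta$ and
$\Upsilon_r(\zeta)\ge c_0\delta$ form such a compact set. Therefore, for small $\eta$, the point
$\zeta$ in \eqref{zeta} is enclosed, and $T_\zeta-r$ is bounded by a quantity that tends to zero
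with $\eta$. By \eqref{zeta} and the distortion theorem,
\[
\abs{c_r(z)-c_r(\zeta)}\le CR_r\big(i\abs{Z_r(\zeta)}\big).
\]
Step 1 now shows that, if $\eta$ is small enough, \eqref{far} implies
\[
\abs{c_r(z)-c(\zeta)}<\frac{\eps}{2\,\#\cG_n}\qquad\text{for some enclosed }\zeta\in\cG_n .
\]

With this $\eta$, the connected set $\{c_r(z):r\in[u,v]\}$ is covered by the open disc of radius
$\eps$ about $z$ and at most $\#\cG_n$ open discs of radius $\eps/(2\,\#\cG_n)$. Its diameter is at
most the sum of their diameters, which is at most $3\eps$.

\emph{Step 3. Conclusion.} Fix $\eps$, take $\eta$ from Step 2, and let $y$ be so small that
$y+2m(y^2)\le\eps\wedge\eta$. Let $0<y'<y$ and $t\le T$. If $t\le y^2$, then
$\abs{f_t(iy)-f_t(iy')}\le\eps$ by \eqref{incr}.

Otherwise put $u=t-y^2$, $z=f_t(iy')$, and $z_w=f_t(w)$ for $w\in\Gamma_y$. By \eqref{incr}, the
trajectories $Z_r(z)$ and $Z_r(z_w)$ have modulus at most $\eta$ on $[u,t]$. We claim that
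\begin{equation}\label{meet}
\abs{Z_r(z_w)}=\abs{Z_r(z)}\qquad\text{for some }w\in\Gamma_y\text{ and }r\in[u,t].
\end{equation}
Suppose not. Then, by continuity, $\abs{Z_r(z_w)}>\abs{Z_r(z)}\ge Y_r(z)\ge y'$ for all such $w$ and
$r$. The function $2/Z$ is Lipschitz on $\{\abs Z\ge y'\}$. Letting $w\to\pm y$, we obtain real
nonvanishing solutions $x^\pm$ of $dx=2\,dr/x-dU$ on $[u,t]$ with $x^\pm_t=\pm y$. Their difference
$\Delta=x^+-x^-$ satisfies
\[
\frac{d\Delta}{dr}=\frac2{x^+}+\frac2{\abs{x^-}}\ge\frac8\Delta .
\]
Hence $4y^2=\Delta_t^2\ge16(t-u)=16y^2$, a contradiction. This proves \eqref{meet}.

For $w$ and $r$ as in \eqref{meet} we have $c_r(z_w)=c_r(z)$. Also $c_t(z_w)=f_t(iy)$ and
$c_t(z)=f_t(iy')$. Step 2, applied on $[r,t]$ to $z_w$ and to $z$, gives
$\abs{f_t(iy)-f_t(iy')}\le6\eps$.
\end{proof}

\section{Existence and non-existence of the trace}

\begin{thm}\label{thm-main}
{\rm(i)} Let $U=M+A$ satisfy {\rm(A)--(C)} with $\kappa_1>4$ or $\kappa_2<8$. Then almost surely
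$f_t(iy)$ converges as $y\downarrow0$, locally uniformly in $t$, and the chain is generated by the
limiting curve.

{\rm(ii)} Let $W$ be a Wiener process. There is a right-continuous process $\kappa$ with values in
$\{4,8\}$, adapted to the filtration of $W$, such that the chain driven by
$U_t=\int_0^t\sqrt{\kappa_r}\,dW_r$ is almost surely not generated by a curve.
\end{thm}

\begin{rem}
An interval $[\kappa_1,\kappa_2]$ that fails the condition in (i) contains both $4$ and $8$. So this
condition is necessary and sufficient, endpoints included. It is necessary already for $A=0$.
\end{rem}

\begin{proof}
\emph{Existence}. Fix $T$. If $\kappa_2<8$, then $\abs{f_t'(iy)}\le y^{\lambda-1}$ for $t\le T$ and
$y\le y_0$ by Lemma~\ref{lem-main}, and we integrate in $y$. If $\kappa_1>4$, we combine
Lemma~\ref{lem-main} with Theorem~\ref{thm-cauchy}. In both cases $f_t(iy)$ converges uniformly on
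$[0,T]$. The limit is continuous, so $U$ has a trace on $[0,T]$.

\emph{Non-existence}. We steer the angle of one point $z$ so that $z$ stays away from the boundary
while $\int\sin\theta\,ds$ diverges in finite time. Below, $c$ and $C$ are positive absolute
constants.

Let $\eps_n=1/(n\log^2n)$. Then
\[
\sum_n\eps_n<\infty,\qquad \sum_n\eps_n\log(1/\eps_n)=\infty .
\]
Fix $n_1$ such that $\sum_{n\ge n_1}\eps_n\le1/100$ and $2\eps_{n+1}>\eps_n$ for $n\ge n_1$. An
\emph{attempt} starts at a finite stopping time, the first one at time $0$. It follows the point $z$
for which $Z(z)=e^{2i\eps_{n_1}}$ at that time, and it consists of cycles $n=n_1,n_1+1,\dots$ Cycle
$n$ starts with $\theta=2\eps_n$ and has two phases.
\begin{itemize}
\item In the first phase $\kappa=4$, until $\theta$ leaves $(\eps_n,\pi/4)$. If it leaves at
$\pi/4$, the attempt fails and a new one starts.
\item In the second phase $\kappa=8$, until $\theta$ rises from $\eps_n$ to $2\eps_{n+1}$.
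\end{itemize}
An attempt \emph{succeeds} if all its cycles are completed. Let $T^*$ be the limit of their
endpoints, and put $\kappa=4$ from time $T^*$ on. All probabilities concerning a phase are
conditional on the past at its beginning.

Consider the first phase. By \eqref{theta}, in the clock $\tau$ the angle is a Brownian motion with
variance $4$ per unit time. Since $dY^2/dt=-4\sin^2\theta$, the phase lasts at most
\begin{equation}\label{dur1}
Y^2/(4\sin^2\eps_n),
\end{equation}
where $Y$ is the value at its beginning. It ends before $T_z$: otherwise $s$, and with it $\tau$,
would tend to infinity while the Brownian motion stayed in a bounded interval. The probability of
failure is $\eps_n/(\pi/4-\eps_n)\le2\eps_n$, and the expected increment of $\tau$ is at most
$\eps_n$.

Let $G_n$ be the integral of $\sin\theta\,ds=d\tau/\sin\theta$ over this phase, and let
$x\in[2\eps_n,\pi/8]$. The angle reaches $x$ during the phase with probability at least $\eps_n/x$.
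By scaling, it then stays in $(x/2,2x)$ for $\tau$-time $x^2$ with probability $c$. On this event
$G_n\ge x/2$. Integrating over $x$, we obtain
\begin{equation}\label{gain}
E[G_n\wedge1]\ge c\,\eps_n\log(1/\eps_n).
\end{equation}
The same event with $x=2\eps_n$ shows that $s$ increases by at least $1/4$ with probability at
least $c$.

Consider the second phase. Here $X>0$ and $dX=2X\abs Z^{-2}dt-\sqrt8\,dW$. So $X$ is at most the
solution of $d\widetilde X=2\,dt/\widetilde X-\sqrt8\,dW$ with the same initial value. This solution
is a multiple of a Bessel process of dimension $3/2$. Hence the phase lasts at most
\begin{equation}\label{dur2}
X^2\chi_n\le Y^2\eps_n^{-2}\chi_n,\qquad\text{where}\quad P(\chi_n>x)\le Cx^{-1/4}.
\end{equation}
Here $X,Y$ are the values at the beginning of the phase, and $X^2\chi_n$ is the time that
$\widetilde X$ needs to reach zero. By \eqref{theta}, $\log\tan(\theta/2)$ is a local martingale
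with quadratic variation $8\,ds$. It is unbounded above if $s\to\infty$, so the phase ends before
$T_z$. In the clock $\tau$ the process $\theta^2$ has drift $8\theta\cot\theta+8\ge8$. So the
expected increment of $\tau$ is at most $\eps_{n+1}^2$.

Each attempt succeeds with conditional probability at least $1-2\sum_{n\ge n_1}\eps_n>1/2$. Hence
almost surely some attempt succeeds. Its point $z$ almost surely has the following three properties.

First, $\tau$ is bounded on $[0,T^*)$, because the expected increments are summable. By
\eqref{clocks} and \eqref{koebe}, there is $\upsilon>0$ such that the disc of radius $\upsilon$
about $z$ lies in $H_t$ for all $t<T^*$.

Second, $\int_0^{T^*}\sin\theta\,ds\ge\sum_nG_n=\infty$. This follows from \eqref{gain} and L\'evy's
extension of the Borel--Cantelli lemma: a series of adapted variables with values in $[0,1]$
diverges almost surely on the event that the series of their conditional means diverges.

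Third, $T^*<\infty$. Indeed, in each cycle $s$ increases by at least $1/4$ with conditional
probability at least $c$. By the law of large numbers for bounded martingale differences and
\eqref{clocks}, we have $Y\le e^{-cn}$ during cycle $n$ for all large $n$. Also $\chi_n\le n^8$ for
all large $n$, by the Borel--Cantelli lemma. So the durations \eqref{dur1} and \eqref{dur2} are
summable.

Now let $r<T^*$ be a time in the successful attempt, so that $\theta<\pi/4$ on $[r,T^*)$. Let $x_t$,
$t\ge r$, be the real solution of $dx=2\,dt/x-dU$ with $x_r=X_r$, and put $w_t=(x_t-X_t)/Y_t$. By
\eqref{frame}, $w_t$ increases from $0$. So $x_t\ge X_t>0$, and this solution exists on $[r,T^*)$.
Since $\cos\theta+w\sin\theta\le\sqrt{1+w^2}$, we get
\[
w_t\ge2\int_r^t\sin\theta\,ds\to\infty,\qquad t\uparrow T^* .
\]
Choose $t<T^*$ with $w_t=1$.

A planar Brownian motion started at $Z_r(z)$ leaves $\HH$ through $(x_r,\infty)$ with probability
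$1/2$. One started at $Z_t(z)$ leaves $\HH$ through $(x_t,\infty)$ with probability $1/4$. The
conformal map $Z_t\circ f_r\colon Z_r(H_t)\to\HH$ extends analytically across $(x_r,\infty)$ and
maps this half-line onto $(x_t,\infty)$. By conformal invariance, a Brownian motion started at $z$
therefore leaves $H_t$ strictly before it leaves $H_r$ with probability at least $1/4$.

Suppose that the chain is generated by a curve $\gamma$. Then
$\partial H_t\cap H_r\subset\gamma[r,t]$, while $\gamma(r)\notin H_r$ and
$\abs{z-\gamma(r)}\ge\upsilon$. Beurling's estimate in $H_r$ gives
\[
\frac14\le C\Big(\frac{\diam\gamma[r,T^*]}{\upsilon}\Big)^{1/2}.
\]
This holds for all $r$ close to $T^*$, which contradicts the continuity of $\gamma$ at $T^*$.
\end{proof}

The volatility in this example is right-continuous but has no left limit at $T^*$. If left limits
exist, hypothesis (C) can be dropped.

\begin{cor}\label{cor}
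Let $U=M+A$ satisfy {\rm(A)} and {\rm(B)}, with $\kappa$ adapted and c\`adl\`ag. Then the chain is
almost surely generated by a curve.
\end{cor}

\begin{proof}
Put $\nu_0=0$ and $\nu_{j+1}=\inf\{t>\nu_j:\abs{\kappa_t-\kappa_{\nu_j}}>1\}\wedge(\nu_j+1)$. Since
$\kappa$ is c\`adl\`ag, these stopping times increase to infinity.

Fix integers $j,k\ge0$ and condition on the event $\{k\le\kappa_{\nu_j}<k+1\}$. Consider the driver
$U_{\nu_j+t}-U_{\nu_j}$ for $t\le\nu_{j+1}-\nu_j$, and continue it afterwards by $\sqrt k$ times an
independent Wiener process. Its volatility lies in $[(k-1)\vee0,\,k+2]$. This interval cannot
contain both $4$ and $8$, so Theorem~\ref{thm-main}(i) applies. Thus almost surely each shifted
driver has a trace $\gamma^j$ on $[0,\nu_{j+1}-\nu_j]$.

Let $f^j_t$ be the maps of the shifted driver, so that $f_{\nu_j+t}=f_{\nu_j}\circ f^j_t$. If $U$
has a trace on $[0,\nu_j]$, then $f_{\nu_j}$ is continuous on $\overline\HH$, and hence
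$f_{\nu_j+t}(iy)\to f_{\nu_j}(\gamma^j(t))$ as $y\downarrow0$. So $U$ has a trace on
$[0,\nu_{j+1}]$, and we conclude by induction.
\end{proof}

\begin{rem}
Corollary~\ref{cor} applies to $\sqrt\kappa\,W+B^H$ for every constant $\kappa\ge0$ and every
fractional Brownian motion $B^H$ with $H>1/2$ that is adapted to a filtration in which $W$ is a
Wiener process. It also applies to the solution of the mixed equation
\[
U_t=\int_0^ta(r,U_r)\,dr+\int_0^tb(r,U_r)\,dW_r+\int_0^tc(r,U_r)\,dB^H_r
\]
under the hypotheses of \cite{MS}. There $\kappa_t=b(t,U_t)^2$ is continuous, and the sum of the
first and third integrals is H\"older continuous of order greater than $1/2$.
\end{rem}

\end{document}
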